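\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\CZ{\widehat{\mathcal{C}}_{\Z}}
\def\minus{\smallsetminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fr}{fr}

\title[Non-slice Knots with Slice Whitehead Doubles]{Non-slice Knots in Homology Spheres with Smoothly Slice Whitehead Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A long-standing conjecture asserts that a knot in $S^3$ is smoothly slice whenever its untwisted Whitehead double is. We show that this statement fails for knots in boundaries of contractible $4$-manifolds. From any knot $R\subset S^3$ we construct a knot with the same Seifert form whose positive untwisted double bounds a smooth disk in a contractible manifold. The new knot is slice in a homology ball only if $R$ is. The same holds for every one of Levine's generalized doubling operators. The conjecture in $S^3$ remains open.
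\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:introduction}

Let $K$ be a knot in the boundary of a smooth $4$-manifold $V$. We say that $K$ is \emph{slice in $V$} if it bounds a smoothly embedded disk there. A knot in a homology sphere $Y$ is \emph{homology slice} if it is slice in some homology ball with boundary $Y$. The untwisted Whitehead doubles $Wh_\pm(K)$ are the basic test cases for this notion. They have Alexander polynomial $1$, so by Freedman's work \cite{FQ} they bound locally flat disks in contractible topological manifolds, whatever $K$ may be. On the other hand, the only known way to find a smooth disk for $Wh_\pm(K)$ has been to start from a smooth disk for $K$.

Problem 1.38 in Kirby's list \cite{Kirby}, repeated as Problem 1.40(b) in \cite{K3}, conjectures that if the untwisted double of a knot $K\subset S^3$ is slice in $B^4$, then so is $K$. The evidence for this comes from obstructions. The knot $Wh_+(K)$ is not slice when $K$ is nontrivial and strongly quasipositive \cite{Rudolph}, or more generally when $\tau(K)>0$ \cite{Hedden}. Khovanov homology gives further cases \cite{LZ}. Hedden and Kirk \cite{HK} used instantons to find an infinite linearly independent family of doubles, and they conjectured that doubling always preserves independence. No known obstruction applies to the positive double of the left-handed trefoil; see \cite{Manolescu}. In the other direction, Merz and Santoro \cite{MS} recently showed that an untwisted double is determined by its $0$-surgery, which rules out one natural way of looking for a counterexample.

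The obstructions from gauge theory and Heegaard Floer homology do not distinguish $B^4$ from other homology balls, and many of them are defined for knots in any homology sphere. Their natural domain is the group $\CZ$ of pairs $(Y,K)$, where $Y$ bounds a homology ball, modulo concordance in homology cobordisms \cite{LevinePL,HLL}. One may therefore ask whether the conjecture expresses a general property of Whitehead doubling or a special property of $S^3$. We show that it is not a general property, and that it fails in every algebraic concordance class.

Given a knot $R\subset S^3$, write $-R$ for its reversed mirror image. Place $R\#{-R}$ inside a tubular neighborhood $N$ of $R$ by tying a small copy of $-R$ into the core. The Seifert longitude of $R$ lies on $\partial N$, so it survives any surgery on $R\#{-R}$.

\begin{theorem} \label{thm:main}
Let $R$ be any knot in $S^3$, let $Y=S^3_{-1}(R\#{-R})$, and let $K\subset Y$ be the image of the Seifert longitude of $R$. Then:
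\begin{enumerate}
\item $Y$ bounds a smooth contractible $4$-manifold in which $Wh_+(K)$ is slice.
\item Every Seifert form of $R$ is a Seifert form of $K$.
\item $K$ is homology slice if and only if $R$ is.
\end{enumerate}
\end{theorem}

For example, let $R$ be a trefoil, so that $Y$ is $-1$ surgery on the square knot. Then $K$ has genus one, Arf invariant $1$ and signature $\pm2$. It does not bound even a locally flat disk in a rational homology ball, but its positive untwisted double is smoothly slice. To our knowledge, these are the first non-slice knots, in any homology sphere, known to have smoothly slice untwisted doubles.

Levine \cite{Levine} studied a larger family of satellites $D_{J,s}(K,t)$. Such a knot bounds the plumbing of a $t$-framed annulus along $K$ with an $s$-framed annulus along a knot $J\subset S^3$. Writing $U$ for the unknot, we have $Wh_\pm(K)=D_{U,\mp1}(K,0)$. Levine computed $\tau$ for these knots and pointed out that the conjecture has potential analogues for the operators $D_{J,s}(\,\cdot\,,0)$. Our construction applies to all of them.

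\begin{theorem} \label{thm:general}
Let $R$ and $J$ be knots in $S^3$, and let $s\in\Z$. There exist a smooth contractible $4$-manifold $V$ and a knot $K\subset\partial V$ such that $D_{J,s}(K,0)$ is slice in $V$ and statements (2) and (3) of Theorem \ref{thm:main} hold. Statement (3) also holds with rational homology balls in place of integral ones.
\end{theorem}

The proof is elementary. If $K$ lies on an embedded torus, then two parallel copies of $K$ cut that torus into two annuli. Either annulus can be used to build a genus-one Seifert surface for the double. One choice gives the usual surface. The other gives a surface containing a curve that runs around the torus transversely to $K$. In Section \ref{sec:surface} we identify this curve and its framing. In Section \ref{sec:examples} we arrange for it to be slice with framing zero, while $K$ is not slice.

The ingredients have precedents. The pair of surfaces is Lyon's construction \cite{Lyon}. It was applied to twisted doubles of torus knots in \cite{HKMPS}, and the extra annuli also appear in \cite{MS}. The contractible manifolds are those of Gordon \cite{Gordon}. The fact that the dual knot of the surgery is slice in them is used in \cite{MSWZ}. The cancellation of $R$ against $-R$ is close in spirit to the counterexamples of Cochran and Davis \cite{CD} to Kauffman's conjecture. The nearest earlier slicing results are Casson's theorem that the $n(n+1)$-twisted positive double of the torus knot $T_{n,n+1}$ is slice \cite[p.~227]{Kauffman} and Levine's extension of it \cite[Proposition 5.3]{Levine}. The latter shows that $D_{-K,\pm1}(K,0)$ is always slice, but it applies to $Wh_\pm(K)$ only when $K$ is slice.

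In Section \ref{sec:other} we recover and extend these two results. We also prove the following consequence of Theorem \ref{thm:main}, whose first part shows that the conjecture of Hedden and Kirk fails in $\CZ$ as well.

\begin{corollary} \label{cor:kernel}
Let $\mathcal K\subset\CZ$ be the set of classes sent to zero by $Wh_+$. Then:
\begin{enumerate}
\item $\mathcal K$ maps onto the algebraic concordance group. In particular, it contains an infinite linearly independent set.
\item $\mathcal K$ contains infinitely many classes represented by knots with Alexander polynomial $1$.
\item $\mathcal K$ contains a nonzero class represented by a knot that is slice in a rational homology ball.
\end{enumerate}
\end{corollary}

We do not settle the conjecture for knots in $S^3$, and Remark \ref{rem:S3} explains why our construction cannot be carried out there directly. Theorem \ref{thm:main} shows that any proof of the conjecture must use a property of $S^3$ that is not shared by all boundaries of contractible $4$-manifolds.

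\section{Background on knots in homology spheres} \label{sec:background}

All manifolds are smooth, compact and oriented, and corners are rounded without comment. Homology has integer coefficients unless we say otherwise.

\subsection{Framings and slice disks}

We identify the framings of a knot in a homology sphere with the integers, so that the Seifert framing is $0$. If a knot $C$ lies on an orientable surface $S$, then $\fr_S(C)$ denotes the linking number of $C$ with a parallel copy of $C$ in $S$.

Suppose that $Y$ is obtained by integral surgery on a link in $S^3$ with unimodular linking matrix $\Lambda$. Let $a$ and $b$ be disjoint oriented knots in the complement of the link, and let $u$ and $v$ be their vectors of linking numbers with its components. Then
\begin{equation} \label{eq:linking}
\lk_Y(a,b)=\lk_{S^3}(a,b)-u^{\mathsf T}\Lambda^{-1}v;
\end{equation}
see \cite{Hoste}. We also need two standard lemmas.

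\begin{lemma} \label{lemma:surger}
Let $V$ be a homology ball, and let $F\subset\partial V$ be a Seifert surface of genus one. If $F$ contains a nonseparating simple closed curve $C$ that is slice in $V$ and has $\fr_F(C)=0$, then $\partial F$ is slice in $V$.
\end{lemma}

\begin{proof}
Linking numbers in $\partial V$ are intersection numbers in $V$, so a slice disk induces the framing $0$ on $C$. The two boundary curves of an annular neighborhood of $C$ in $F$ therefore bound disjoint parallel copies of the disk. Replacing the annulus by these two disks turns $F$ into a disk, whose interior we push into $V$.
\end{proof}

A \emph{homology circle} is a $4$-manifold with the homology of $S^1$. We write $Y_0(K)$ for the result of $0$-surgery on $K\subset Y$.

\begin{lemma} \label{lemma:circle}
A knot $K$ in a homology sphere $Y$ is homology slice if and only if $Y_0(K)$ bounds a homology circle. The same holds for rational homology balls and rational homology circles.
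\end{lemma}

\begin{proof}
The exterior of a slice disk in a homology ball is a homology circle with boundary $Y_0(K)$. Conversely, let $W$ be a homology circle with this boundary. Since $H_1(W,\partial W)\cong H^3(W)=0$, the core of the surgery solid torus generates $H_1(W)$. Attach a $2$-handle along this core, with the framing that undoes the surgery. The result is a homology ball with boundary $Y$, and the cocore of the handle is a disk bounded by $K$. The argument is the same with rational coefficients.
\end{proof}

\subsection{Doubling operators} \label{subsec:doubling}

Let $A(C,m)$ denote an embedded annulus with core $C$ and framing $m$. We shall use the following model for the plumbing of $A(K,t)$ and $A(J,s)$, where $K$ is an oriented knot in a homology sphere and $J$ is an oriented knot in $S^3$.

Choose positively oriented coordinates
\[
(x,y,z)\in(\R/8\Z)\times[-2,2]\times[-2,2]
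\]
on a neighborhood of $K$, so that $K$ is the $x$-axis and the annulus $z=0$ has framing $t$. For small $\delta>0$, set
\[
A=\{|y|\le1,\ z=0\},\qquad b_0=\{|x|\le\delta,\ y^2+z^2=1,\ z\ge0\}.
\]
Thus $A=A(K,t)$, and $b_0$ is a band that arches over $A$ from one boundary component to the other.

Let $B$ be the ball of radius $\frac12$ about $(0,0,1)$. Inside $B$, tie the knot $J$ into $b_0$, with framing $s$ and in the direction of increasing $y$. Call the new band $b$. This operation is a connected sum of framed knots. It changes any annulus $A(C,m)$ that meets $B$ in $b_0\cap B$ into
\begin{equation} \label{eq:sum}
A(C\#J,\ m+s),
\end{equation}
where $C$ is oriented in the direction of increasing $y$ inside $B$.

The union of $b_0$ with the rectangle $A\cap\{|x|\le\delta\}$ is an unknotted, untwisted annulus, so it becomes $A(J,s)$. Hence
\[
F=A\cup b
\]
is the plumbing of $A(K,t)$ and $A(J,s)$ along that rectangle, and $D_{J,s}(K,t)=\partial F$. This agrees with the description in \cite[Section 5]{Levine}. Like every satellite operation, it can be performed along a concordance, so it induces a map from $\CZ$ to itself.

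\section{A second Seifert surface for \texorpdfstring{$D_{J,s}(K,t)$}{D(K,t)}} \label{sec:surface}

When $K$ lies on a torus, we may exchange $A$ for its complement in the torus, as in \cite{Lyon}.

\begin{proposition} \label{prop:surface}
Let $T$ be an embedded torus in a homology sphere $Y$. Let $K$ and $C$ be oriented simple closed curves on $T$ that meet transversely in one point, and put $t=\fr_T(K)$. For any knot $J\subset S^3$ and any $s\in\Z$, the knot $D_{J,s}(K,t)$ has a genus-one Seifert surface $F'$ containing a nonseparating curve $C'$ that is isotopic in $Y$ to $C\#J$ and satisfies
\[
\fr_{F'}(C')=\fr_T(C)+s.
\]
\end{proposition}

\begin{proof}
Identify $T$ with $(\R/8\Z)^2$ so that $K$ is the $x$-axis and $C$ is the $y$-axis, as oriented curves. Add a normal coordinate $z\in[-2,2]$, with its sign chosen to make $(x,y,z)$ positively oriented. The region $|y|\le2$ is then a neighborhood of $K$ of the kind used in Subsection \ref{subsec:doubling}. Define $A$, $b_0$ and $b$ as there, and set
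\[
A'=\overline{T\minus A},\qquad F'=A'\cup b.
\]
The band $b$ meets $T$ only in the two arcs $\{|x|\le\delta,\ y=\pm1\}$. These lie in $\partial A=\partial A'$. Hence $F'$ is an embedded surface, and
\[
\partial F'=\partial F=D_{J,s}(K,t).
\]

Consider the rectangle $P=A'\cap\{|x|\le\delta\}$. The union $P\cup b_0$ is the product of the interval $|x|\le\delta$ with a simple closed curve in the $(y,z)$-annulus. Flattening the semicircle onto its diameter gives an isotopy from $P\cup b_0$ to the annulus $T\cap\{|x|\le\delta\}$, which is $A(C,\fr_T(C))$. By \eqref{eq:sum}, the annulus $P\cup b$ is therefore isotopic to
\[
A(C\#J,\ \fr_T(C)+s).
\]
Let $C'$ be its core. The surface $F'$ is the union of the annuli $A'$ and $P\cup b$. They overlap in $P$, where their cores cross once. Thus $F'$ is a once-punctured torus in which $C'$ is nonseparating, and $C'$ has the stated framing.
\end{proof}

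Together with Lemma \ref{lemma:surger}, this gives a slicing criterion that places no condition on $K$ itself.

\begin{corollary} \label{cor:criterion}
In the situation of Proposition \ref{prop:surface}, suppose that $Y$ bounds a homology ball $V$. If $C\#J$ is slice in $V$ and $\fr_T(C)=-s$, then $D_{J,s}(K,t)$ is slice in $V$. \qed
\end{corollary}

\section{Construction of the examples} \label{sec:examples}

Fix knots $R,J\subset S^3$ and an integer $s$.

\subsection{A contractible \texorpdfstring{$4$}{4}-manifold}

Let $N$ be a closed tubular neighborhood of $R$, let $E=\overline{S^3\minus N}$, and let $T=\partial N$. Form $Q=R\#{-R}$ in the interior of $N$ by tying $-R$ into the core inside a small ball. Choose a meridian disk of $N$ that misses this ball, so that it meets $Q$ in one point. Let $\mu\subset T$ be its boundary, and let $\lambda\subset T$ be a Seifert longitude meeting $\mu$ once. Let $\mu'$ be a slightly smaller concentric circle in the meridian disk, and let $G$ be the annulus between $\mu$ and $\mu'$. Both circles are meridians of $Q$, oriented to have linking number $1$ with it.

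The knot $Q$ is slice in $B^4$. Let $X$ be the complement of a thin open tubular neighborhood of a slice disk. Then $X$ is a homology circle, and $\pi_1(X)$ is normally generated by a meridian of $Q$. The boundary $\partial X=S^3_0(Q)$ contains $E$ and $G$.

Push the interior of $G$ into $X$, and choose an arc $\alpha$ in the resulting annulus joining $\mu$ to $\mu'$. A small neighborhood of $\alpha$ in $X$ has the form $\alpha\times B^3$, and it meets the annulus in the product of $\alpha$ with an unknotted arc. Replace this product by the product of $\alpha$ with a knotted arc, chosen so that $\mu$ becomes $\mu\#J$. We obtain a properly embedded annulus $G_J\subset X$ with boundary
\[
(\mu\#J)\cup\gamma.
\]
Here $\gamma$ is obtained from $\mu'$ by tying in a local knot, which is a mirror image of $J$. In particular, $\gamma$ lies in the interior of $N$, is homotopic to $\mu'$ in $N\minus Q$, and has the same linking numbers as $\mu'$ with $Q$ and with curves in $E$. If $J$ is the unknot, we simply take $\gamma=\mu'$.

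Let $V$ be the result of attaching a $2$-handle to $X$ along $\gamma$, with framing $-s$ as measured in $S^3$. Since $\gamma$ normally generates $\pi_1(X)$ and generates $H_1(X)\cong\Z$, the manifold $V$ is simply connected and acyclic. Hence it is contractible.

Its boundary $Y$ is obtained by surgery on the link $Q\cup\gamma$. The linking matrix and its inverse are
\begin{equation} \label{eq:matrix}
\Lambda=\begin{pmatrix}0&1\\1&-s\end{pmatrix},\qquad
\Lambda^{-1}=\begin{pmatrix}s&1\\1&0\end{pmatrix}.
\end{equation}
The surgery takes place inside $N$, so $Y=E\cup_T Z$, where $Z$ is the surgered copy of $N$. We define
\[
K=\lambda\subset T\subset Y.
\]

\subsection{Slicing the double}

\begin{lemma} \label{lemma:framings}
In $Y$, we have $\fr_T(K)=0$ and $\fr_T(\mu)=-s$. Moreover, every Seifert form of $R$ is a Seifert form of $K$.
\end{lemma}

\begin{proof}
Any Seifert surface for $R$ may be regarded as a properly embedded surface $S\subset E$ with boundary $\lambda$. Since $E\subset Y$, it is also a Seifert surface for $K$. It meets $T$ transversely along $K$, so $\fr_T(K)=0$.

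A closed curve on $S$, or a pushoff of one, has linking number zero with $R$ in $S^3$. Inside $N$, the knot $Q$ is homologous to $R$, and $\gamma$ is nullhomologous. Such a curve therefore has linking number zero with both $Q$ and $\gamma$. By \eqref{eq:linking}, the Seifert form of $S$ is the same in $Y$ as in $S^3$.

Finally, $\mu$ and a parallel copy of it on $T$ have linking number zero in $S^3$. Each has linking vector $(1,0)$ with $Q\cup\gamma$. Equations \eqref{eq:linking} and \eqref{eq:matrix} give $\fr_T(\mu)=-s$ in $Y$.
\end{proof}

\begin{proposition} \label{prop:slice}
The knot $D_{J,s}(K,0)$ is slice in $V$.
\end{proposition}

\begin{proof}
The union of $G_J$ with the core of the $2$-handle is an embedded disk in $V$ bounded by $\mu\#J$. The curves $K$ and $\mu$ meet once on $T$, and their framings are given by Lemma \ref{lemma:framings}. Apply Corollary \ref{cor:criterion} with $C=\mu$ and $t=0$.
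\end{proof}

\subsection{Computation of \texorpdfstring{$Y_0(K)$}{Y0(K)}}

Lemma \ref{lemma:framings} already shows that $K$ is not slice if $R$ is not algebraically slice. For the sharper statement in the theorems, we identify the $0$-surgery on $K$.

Re-embed $N$ in $S^3$ as an unknotted solid torus, preserving its orientation and sending $\lambda$ to the Seifert longitude. This preserves the linking numbers of curves in $N$, and hence all surgery coefficients. It takes $Q$ to $-R$, and it takes $\gamma$ to a locally knotted meridian of $-R$, which we still call $\gamma$. Let $\Sigma$ be the result of surgery on this link, with coefficients $0$ and $-s$. Its linking matrix is again $\Lambda$, so $\Sigma$ is a homology sphere.

\begin{proposition} \label{prop:zero}
There is an orientation-preserving diffeomorphism
\[
Y_0(K)\cong S^3_0(R)\mathbin{\#}\Sigma.
\]
\end{proposition}

\begin{proof}
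By Lemma \ref{lemma:framings}, the surgery uses the framing that $T$ induces on $K$. The part of $T$ outside a neighborhood of $K$ is an annulus, and two meridian disks of the surgery solid torus cap it off to a separating sphere. These disks cut the solid torus into two $3$-dimensional $2$-handles. One is attached to $E$ along $\lambda$, and the other is attached to $Z$ along $\lambda$. Hence $Y_0(K)$ is the connected sum of the Dehn fillings $E(\lambda)$ and $Z(\lambda)$.

The first filling is $S^3_0(R)$. Filling $N$ along $\lambda$ produces $S^3$ and realizes the re-embedding described above. The second filling is therefore $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lemma:framings} and Proposition \ref{prop:slice}, only statement (3) remains. The following argument works with either integer or rational coefficients.

Suppose that $K$ is homology slice. Regard $R$ as a knot inside a ball $B_0\subset\Sigma$. Then $\Sigma_0(R)=S^3_0(R)\#\Sigma\cong Y_0(K)$. Applying Lemma \ref{lemma:circle} twice, we find a homology ball $W$ with boundary $\Sigma$ in which $R$ is slice. Glue $W$ to $-W$ along $\overline{\Sigma\minus B_0}$. The two pieces and their intersection are acyclic, so the union is a homology ball. Its boundary is the double of $B_0$, which is $S^3$, and $R$ is slice in it.

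Conversely, suppose that $R$ is homology slice. Then $S^3_0(R)$ and $S^3_0(-R)$ bound homology circles $W_1$ and $W_2$. The curve $\gamma$ generates $H_1(W_2)$, so attaching a $(-s)$-framed $2$-handle along it gives a homology ball with boundary $\Sigma$. The boundary connected sum of this ball with $W_1$ is a homology circle bounded by $Y_0(K)$. By Lemma \ref{lemma:circle}, $K$ is homology slice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $J=U$ and $s=-1$ in the construction above, so that $D_{J,s}(K,0)=Wh_+(K)$. The curve $\gamma$ is now an unknotted meridian with framing $+1$. Blowing it down gives
\begin{equation} \label{eq:blowdown}
Y=S^3_{-1}(R\#{-R}),\qquad \Sigma=S^3_{-1}(-R).
\end{equation}
The blow-down takes place inside $N$, so $K$ is the knot in the statement.
\end{proof}

Taking $s=1$ gives the corresponding result for $Wh_-(K)$ in $S^3_{+1}(R\#{-R})$.

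\section{Further results on slice doubles} \label{sec:other}

\subsection{The kernel of Whitehead doubling}

When $R$ is the right-handed trefoil, $Wh_+(R)$ is not homology slice, whereas $Wh_+(K)$ is. The correction terms of the $0$-surgeries show how the two knots differ.

Ozsv\'ath and Szab\'o \cite{OS} associate a number $d(\Sigma)$ to a homology sphere, and two numbers $d_{\pm1/2}(M)$ to a closed $3$-manifold with $H_1(M)\cong\Z$. These are invariants of homology cobordism. They satisfy $d(-\Sigma)=-d(\Sigma)$ and $d_{\pm1/2}(M\#\Sigma)=d_{\pm1/2}(M)+d(\Sigma)$; see \cite{OS,LR}. For a knot $R\subset S^3$, \cite[Proposition 4.12]{OS} gives
\[
d_{\pm1/2}(S^3_0(R))=\pm\tfrac12+d(S^3_{\pm1}(R)).
\]

\begin{proposition} \label{prop:d}
The knot $K\subset Y$ of Theorem \ref{thm:main} satisfies
\[
d_{1/2}(Y_0(K))=\tfrac12,\qquad
d_{-1/2}(Y_0(K))=-\tfrac12+d(S^3_{-1}(R))-d(S^3_{1}(R)).
\]
\end{proposition}

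\begin{proof}
By \eqref{eq:blowdown}, we have $\Sigma=-S^3_1(R)$. Combine Proposition \ref{prop:zero} with the formulas above.
\end{proof}

Thus $d_{1/2}$, which detects the right-handed trefoil, always takes the same value for $K$ as for the unknot. The contribution of $R$ to it has been moved to $d_{-1/2}$, which detects the left-handed trefoil. This is consistent with the one-sided nature of the known obstructions to slicing $Wh_+$.

\begin{proof}[Proof of Corollary \ref{cor:kernel}]
The Seifert form of a homology slice knot is metabolic, by the same proof as in $B^4$. Seifert forms therefore define a homomorphism from $\CZ$ to the algebraic concordance group. Every algebraic concordance class is realized by a knot $R\subset S^3$, and hence by an element of $\mathcal K$, by Theorem \ref{thm:main}. The algebraic concordance group has infinite rank \cite{JLevine}. This proves (1).

For (2), let $R_k$ be the connected sum of $2k$ copies of $Wh_+(T_{2,3})$, where $k\ge1$. Up to an acyclic summand, $R_k$ has the same knot Floer complex as $T_{2,4k+1}$ \cite[Proposition 6.1]{HKL}. Consequently $d(S^3_1(R_k))=-2k$ and $d(S^3_{-1}(R_k))=0$. The knot associated to $R_k$ by Theorem \ref{thm:main} has Alexander polynomial $1$. By Proposition \ref{prop:d}, its $0$-surgery has $d_{-1/2}=2k-\frac12$. Homology concordant knots have homology cobordant $0$-surgeries, so these classes are distinct.

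For (3), let $R$ be the figure-eight knot. It is not algebraically slice, but it is slice in a rational homology ball \cite{Kawauchi}. The associated knot $K$ has both of these properties, by Theorem \ref{thm:general}.
\end{proof}

\subsection{Knots in the \texorpdfstring{$3$}{3}-sphere}

Corollary \ref{cor:criterion} also produces slice knots in $S^3$. Let $C_{p,q}(R)$ denote the cable of $R$ that winds $p$ times longitudinally and $q$ times meridionally.

\begin{proposition} \label{prop:cables}
Let $R$ be a knot in $S^3$, and let $a,b,p,q$ be integers with $aq-bp=\pm1$. If $J$ is concordant to $-C_{p,q}(R)$, then
\[
D_{J,-pq}\bigl(C_{a,b}(R),\,ab\bigr)
\]
is slice in $B^4$.
\end{proposition}

\begin{proof}
The two cables lie on the boundary of a tubular neighborhood of $R$, where they meet once. This torus gives them the framings $ab$ and $pq$. Apply Corollary \ref{cor:criterion} with $K=C_{a,b}(R)$ and $C=C_{p,q}(R)$.
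\end{proof}

The case $a=1$ is \cite[Proposition 5.3]{Levine}. The case $R=J=U$, $(p,q)=(1,1)$ and $(a,b)=(n,n+1)$ is Casson's theorem. The proposition also covers examples in which both cables are nontrivial, such as $D_{-T_{2,3},-6}(T_{3,4},12)$.

\begin{remark} \label{rem:S3}
Corollary \ref{cor:criterion} cannot give a counterexample to the conjecture in $S^3$ directly. A torus $T\subset S^3$ bounds a solid torus, and it gives the $(p,q)$ curve the framing $pq$. If $\fr_T(K)=0$, then $K$ is either unknotted or isotopic to the core. If $\fr_T(C)=\pm1$, then $C$ is isotopic to the core. So $K$ is slice whenever $C$ is.

Suppose, however, that for some $R$ that is not homology slice, the knot $K$ of Theorem \ref{thm:main} were homology concordant to a knot $K'\subset S^3$. Then $Wh_+(K')$ would be homology slice, while $K'$ would not. Hence the homology-ball version of the conjecture in $S^3$ can hold only if none of these knots is homology concordant to a knot in $S^3$.
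\end{remark}

\end{document}
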